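\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\hb}{\hbar}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\od}{\overset{\text{\rm def}}{=}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dg}{\big|_{\Delta}}

\begin{document}

\title{Quantum Ether Hamiltonian and Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Karasev's theorem on the formal $*$-product
and the quantum Hamiltonian generated by an Ether structure on a
symplectic manifold. The Hamiltonian is the difference between a flat
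connection of Fedosov type and its mirror image. The solution is unique
under one scalar normalization, which cannot be omitted.
\end{abstract}

\section{Introduction}

Our subject is the quantization theorem of Karasev
\cite[Theorem~5.1]{K1}. It assigns two formal series to a symplectic
connection $\Gamma$ and a closed deformation $\omega^\hb$ of the
symplectic form. One is a $*$-product. The other is the quantum Ether
Hamiltonian $\cH^\hb$, which solves a zero curvature equation with
boundary value $\omega^\hb$.

The procedure proposed in \cite{K1} finds both series at once, because
each enters the equation for the other. To complete it, one must show at
every order that an overdetermined system is consistent and that the
resulting product is associative. These verifications are not written out
there,\footnote{We use the arXiv version of \cite{K1} and its numbering.
The longer printed version was not available to us.} and we know of no
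complete proof elsewhere. The sequels \cite{K2,K3} develop the classical
geometry and take the quantum equations as given.

Here the two problems are separated. We flatten a connection $A$ for the
Moyal product, which is known in advance. Parallel transport then gives
the $*$-product, and associativity is automatic. The mirror image $SA$
has the same curvature as $A$, and {\it the quantum Ether Hamiltonian is
the transported difference $SA-A$}. Each of its required properties takes
a few lines. The tools are Moser's argument, the Poincar\'e lemma, and
the Moyal formula. We need no symplectic groupoid, no expansion in the
curvature tensor, and no simple connectedness.

The flattening is Fedosov's \cite{F1,F2}, in the form given by Cattaneo,
Felder, and Tomassini \cite{CFT1,CFT2}. We prove it in full, for smooth
functions in place of jets, but claim no novelty for the bare existence
of $*$-products, which goes back to \cite{DL}. The closest precedent for
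the difference $SA-A$ is a formula of Karabegov \cite[Theorem~6]{Kb} for
the classical limit of Fedosov's product. What we add is its quantum
version, the resulting solution of Karasev's equations, and the proof of
uniqueness.

The word ``uniquely'' in \cite{K1} needs some care. The Hamiltonian does
determine the product, and $(\omega^\hb,\Gamma)$ canonically generates
both. But the equations alone have other solutions, already on the plane.
We give a normalization that leaves exactly one. The cyclic measure and
the semiclassical formulas discussed in \cite{K1} are not part of the
statement of that theorem and are not treated here.

\section{Basic equations}

Let $\cX$ be a manifold with a symplectic form and the associated bracket
$$
\omega=\tfrac12\omega_{jk}\,dx^k\wedge dx^j,\qquad
\{f,g\}=\Psi^{jk}\frac{\pa f}{\pa z^j}\frac{\pa g}{\pa z^k},\qquad
\Psi=(\omega_{jk})^{-1}.
$$
Let $\Gamma$ be a torsion-free symplectic connection, with covariant
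derivative $\nabla$ and exponential mapping $\exp$.

We use functions $F(x,z)=F_x(z)$ defined near the diagonal
$\Delta\subset\cX\times\cX$, and forms in $dx$ with such coefficients.
The symbol $\pa$ denotes the exterior differential in $x$ at fixed $z$,
and $F|_\Delta$ means that $z=x$ in all coefficients. Products and
brackets act in $z$; thus $\{A,B\}=\{A_j,B_k\}\,dx^j\wedge dx^k$ for
$1$-forms. A function $f$ on $\cX$ is regarded as $f(z)$, and a form of
positive degree on $\cX$ as a form in $x$.

An {\it Ether structure\/} for $(\omega,\Gamma)$ is a smooth family of
symplectic involutions $s_x$, each defined near $x$, such
that\footnote{This is the description by reflections in
\cite[Theorem~3.3]{K1} and \cite[Theorem~2.1]{K2}; we take it as the
definition. Condition \eqref{refl} says that $s_x$ fixes $x$ and has
first and second derivatives $-I$ and $-2\Gamma$ there.}
\begin{equation}\label{refl}
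s_x(\exp_x y)=\exp_x\big(-y+O(y^3)\big).
\end{equation}
Put $(SF)(x,z)=F(x,s_x(z))$. The {\it classical Ether Hamiltonian\/} is
the $1$-form $\cH$ that generates the family:
\begin{equation}\label{gen}
S\pa S=\pa+\{\cH,\cdot\,\},\qquad \cH\dg=0.
\end{equation}
Its existence is checked in Section~3. For $v\in T_x\cX$, the integral
curve of the field $\{\langle v,\cH_x\rangle,\cdot\,\}$ issuing from $x$
is written $\Exp_x(2tv)$. On $\bR^{2n}$, for example, the reflections
$s_x(z)=2x-z$ give $\cH_j=2\omega_{jk}(z-x)^k$ and $\Exp_xv=x+v$.

By a {\it $*$-product\/} we mean an associative product
$f*g=fg+\sum_{k\ge1}\hb^kc_k(f,g)$ with unit $1$, where $c_k$ is
bidifferential of order at most $k$ in each argument, and
\begin{equation}\label{sym}
c_1=-\tfrac i2\{\cdot,\cdot\},\qquad
c_k(f,g)=(-1)^kc_k(g,f)=\overline c_k(g,f).
\end{equation}
The bracket $\{f,g\}_*=\frac i\hb(f*g-g*f)$ is then a real series in
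$\hb^2$ beginning with $\{f,g\}$.

Given a real closed form $\omega^\hb=\omega+\hb^2\alpha+\hb^4\beta+\dots$,
one seeks a $*$-product and a real series $\cH^\hb=\cH+O(\hb^2)$ in
$\hb^2$, with coefficients smooth on a common neighborhood of $\Delta$,
such that
\begin{gather}
\pa\cH^\hb+\tfrac12\{\cH^\hb,\cH^\hb\}_*=0,\label{zc}\\
i\hb\,df=(f*\cH^\hb)\dg=-(\cH^\hb*f)\dg\quad\text{for all }f,
\label{germ}\\
\tfrac12\,\pa\cH^\hb_j/\pa z^k\dg=\omega^\hb_{jk},\label{bd}\\
\wh S\cH^\hb=-\cH^\hb.\label{odd}
\end{gather}
These are (3.2), (2.20), the boundary condition of Theorem~5.1, and (4.13)
in \cite{K1}. The {\it quantum reflection\/} $\wh S$ acts in $z$ for each
fixed $x$. It is defined by the Cauchy problem
\begin{equation}\label{cauchy}
\pa(\wh Sf)+\{\cH^\hb,\wh Sf\}_*=0,\qquad (\wh Sf)\dg=f,
\end{equation}
which is uniquely solvable when \eqref{zc} holds (Section~4).

The procedure of \cite{K1} also uses the identity (4.14) of that paper:
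\begin{equation}\label{qexp}
\cH^\hb_x\big|_{\wh\Exp_x(-v)}=-\cH^\hb_x\big|_{\wh\Exp_x(v)}.
\end{equation}
Here $f|_{\wh\Exp_x(v)}$ is the value at $t=\frac12$, $z=x$ of the
solution of
$$
\pa\cE/\pa t=\{\langle v,\cH^\hb_x\rangle,\cE\}_*,\qquad \cE|_{t=0}=f.
$$
At each order in $\hb$ this is a transport equation, uniquely solvable
near $x$ for small $v$.

Our normalization requires the radial component of \eqref{qexp} to hold
for the classical mapping $\Exp$ as well:
\begin{equation}\label{norm}
\rho(x,v)\od
\big\langle v,\ \cH^\hb_x(\Exp_xv)+\cH^\hb_x(\Exp_x(-v))\big\rangle=0.
\end{equation}

\begin{theorem}\label{main}
Let $(\cX,\omega,\Gamma)$ and $\omega^\hb$ be as above.

{\rm(i)} The pair $(\omega,\Gamma)$ has a canonical Ether structure.

{\rm(ii)} For every Ether structure, Eqs.~\eqref{zc}--\eqref{odd} and
\eqref{norm} have exactly one solution $(*,\cH^\hb)$, where $\cH^\hb$ is
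considered as a germ along $\Delta$. It satisfies \eqref{qexp} and
\begin{equation}\label{exp}
f*g=fg-\frac{i\hb}2\{f,g\}
-\frac{\hb^2}8\Psi^{jk}\Psi^{lm}\,\nabla^2_{jl}f\,\nabla^2_{km}g+O(\hb^3).
\end{equation}
All its terms are given by the recursive formulas \eqref{T}, \eqref{r},
\eqref{star}, \eqref{H}, and \eqref{u}.

{\rm(iii)} With or without the normalization, $\cH^\hb$ determines the
$*$-product uniquely through \eqref{germ}.

{\rm(iv)} For the canonical Ether structure, the assignment
$(\omega^\hb,\Gamma)\mapsto(*,\cH^\hb)$ commutes with diffeomorphisms.
Each $c_k$ at a point depends only on a finite jet of
$(\omega^\hb,\Gamma)$ at that point.
\end{theorem}

\section{Reflections and the classical Hamiltonian}

We first make the reflections linear. Let $\psi_x$ be a smooth family of
charts on the tangent spaces with $\psi_x(y)=\exp_x(y+O(y^3))$. In such a
chart the Christoffel symbols vanish at the origin. Since
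$\nabla\omega=0$, we have $\psi_x^*\omega=\omega_x+\sigma$, where
$\omega_x$ is the constant form on $T_x\cX$ and $\sigma=O(y^2)$.
Following Moser and Weinstein \cite{M,W}, define a $1$-form $\lambda$ and
vector fields $V_t$ by
$$
\lambda(y)=\int_0^1t\,\iota_y\sigma(ty)\,dt,\qquad
\iota_{V_t}(\omega_x+t\sigma)=-\lambda.
$$
Then $d\lambda=\sigma$ and $V_t=O(y^3)$. Near the origin the flow $m_t$
of $V_t$ exists for $0\le t\le1$, depends smoothly on $x$, and pulls
$\omega_x+t\sigma$ back to $\omega_x$. So $\phi_x=\psi_xm_1$ is a Darboux
chart, and
\begin{equation}\label{chart}
\phi_x(y)=\exp_x\big(y+O(y^3)\big).
\end{equation}

Starting from $\psi_x=\exp_x$, we obtain a canonical Ether
structure\footnote{This correction of the exponential mapping is
mentioned by Emmrich and Weinstein \cite[Section~3]{EW} in their study of
the classical limit of Fedosov's construction.} by setting
\begin{equation}\label{lin}
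s_x(\phi_x(y))=\phi_x(-y).
\end{equation}
If an Ether structure is given instead, we start from
$\psi_x^{-1}=\frac12(\exp_x^{-1}-\exp_x^{-1}s_x)$. Then
$s_x\psi_x(y)=\psi_x(-y)$, so $\sigma$, $\lambda$, and $V_t$ are
invariant under $y\mapsto-y$. Hence $m_1$ is odd, and \eqref{lin} holds
again. This proves the following lemma.

\begin{lemma}\label{charts}
Statement {\rm(i)} of Theorem~{\rm\ref{main}} holds. Every Ether
structure admits Darboux charts with properties \eqref{chart} and
\eqref{lin}.
\end{lemma}

From now on $y=\phi_x^{-1}(z)$, so that $\Delta=\{y=0\}$ and $S$ is the
substitution $y\mapsto-y$. Choose a local symplectic frame of $T\cX$, and
let $d$ be the differential in $x$ at fixed components of $y$. It
commutes with $S$ and with restriction to $\Delta$.

In this frame, $z\mapsto y$ is a family of symplectic mappings into
$\bR^{2n}$. Its velocity fields are therefore Hamiltonian near $y=0$, and
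there is a unique $1$-form $\gamma$ with
\begin{equation}\label{gamma}
\pa=d+\{\gamma,\cdot\,\},\qquad \gamma\dg=0.
\end{equation}
A change of frame adds to $\gamma$ a quadratic form in $y$. On $\Delta$
we have $\pa y/\pa x=-\pa y/\pa z$, whence
$\pa\gamma_j/\pa z^k|_\Delta=-\omega_{jk}$. Since $\pa^2=0$, the form
$d\gamma+\frac12\{\gamma,\gamma\}$ does not depend on $y$. Evaluating it
at $y=0$, we find
\begin{equation}\label{clcurv}
d\gamma+\tfrac12\{\gamma,\gamma\}=\omega.
\end{equation}

Conjugation of \eqref{gamma} gives $S\pa S=d+\{S\gamma,\cdot\,\}$. Thus
{\it the classical Ether Hamiltonian is the difference}
\begin{equation}\label{clH}
\cH=S\gamma-\gamma.
\end{equation}
It does not depend on the frame, $S\cH=-\cH$, and
$\pa\cH_j/\pa z^k|_\Delta=2\omega_{jk}$. Consequently $\Exp_x$ is a local
diffeomorphism tangent to the identity, and $s_x\Exp_xv=\Exp_x(-v)$. By
the definition of $\Exp$, every function $u(x,z)$ satisfies
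\begin{equation}\label{euler}
\big\langle v,\{\cH,u\}_x(\Exp_xv)\big\rangle
=2v^k\frac{\pa}{\pa v^k}\,u(x,\Exp_xv).
\end{equation}

We shall work on one neighborhood for all orders in $\hb$. Take a
Riemannian metric and put
$$
h=|\Exp_x^{-1}z|,\qquad U=\{h<\ve(x)\},\qquad
x_t=\exp_z(t\exp_z^{-1}x).
$$
The set $U$ is invariant under reflections and star-shaped in $v$. We can
also arrange that $(x_t,z)\in U$ whenever $(x,z)\in U$ and $0\le t\le1$.
Indeed, the field $E=t\,dx_t/dt$ satisfies $Eh=h+O(h^2)$ and
$|E|=h+O(h^2)$. Let $\ve$ be a combination of a locally finite, compactly
supported partition of unity with small positive coefficients. Then
$|d\ve|\le1/8$, while $Eh\ge h/2$ and $|E|\le2h$ on $\{0<h\le\ve\}$. So
$E(h-\ve)>0$ on the boundary of $U$, and $(x_t,z)$ cannot leave $U$ as
$t$ decreases. Such neighborhoods $U$ can be taken arbitrarily small.

\section{Flat connection and $*$-product}

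Let $\kappa$ be the homotopy operator of the Poincar\'e lemma for the
contraction $x\mapsto x_t$, with $z$ as a parameter. On $1$-forms it is
integration along the geodesic from $z$ to $x$. For functions $F$ and
forms $\Phi$ of positive degree on $U$,
\begin{equation}\label{hom}
\kappa\pa F=F-F(z,z),\qquad
\pa\kappa\Phi+\kappa\pa\Phi=\Phi,\qquad (\kappa\Phi)\dg=0.
\end{equation}

Consider a connection $\cD=\pa+N$, where $N=\hb^2N_1+\hb^4N_2+\dots$ and
the $N_k$ are $1$-forms with values in differential operators in $z$. We
shall use the following implication twice:
\begin{equation}\label{van}
\Theta=\Phi-\pa\kappa\Phi,\quad \cD\Theta=0
\qquad\Longrightarrow\qquad\Theta=0.
\end{equation}
It holds because $\Theta=\kappa\pa\Phi=\kappa\pa\Theta=-\kappa N\Theta$
and $N$ raises the order in $\hb$.

Suppose that $\cD^2=0$. By \eqref{hom}, a solution of $\cD F=0$,
$F|_\Delta=f$ must satisfy $F=f-\kappa NF$, and so must equal
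\begin{equation}\label{T}
Tf\od\sum_{k\ge0}(-\kappa N)^kf.
\end{equation}
Conversely, $F=Tf$ is a solution, since \eqref{van} applies to
$\Theta=\cD F$, $\Phi=NF$.

The operator $\kappa$ commutes with multiplication by functions of $z$.
Hence $Tf=f+\hb^2T_1f+\hb^4T_2f+\dots$, where the $T_k$ are differential
operators in $z$ with coefficients smooth on $U$ and vanishing on
$\Delta$. We let these operators act on all functions and forms, with $x$
as a parameter. Then $T$ is invertible. The difference $\cD T-T\pa$
differentiates only in $z$ and kills every $f(z)$, so it is zero.

Finally, if $w=O(y^2)$, then
$\kappa\{\pa w,f\}=\kappa\pa\{w,f\}=\{w,f\}$. Inserting this in \eqref{T}
gives the last part of the following statement.

\begin{lemma}\label{transport}
Let $\cD=\pa+N$ be flat.

{\rm(i)} The problem $\cD F=0$, $F|_\Delta=f$ has the unique solution
$Tf$. Moreover, $\cD T=T\pa$ and $(TG)|_\Delta=G|_\Delta$ for all $G$.

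{\rm(ii)} If $\cD'=\cD+\hb^m\{\pa w,\cdot\,\}+O(\hb^{m+2})$ is another
such connection and $w=O(y^2)$, then
$T'=T-\hb^m\{w,\cdot\,\}+O(\hb^{m+2})$.
\end{lemma}

By \eqref{gen}, the lemma applies to $S(\pa+\{\cH^\hb,\cdot\,\}_*)S$ for
any solution of \eqref{zc}. If $\widetilde T$ is the corresponding
operator, then the unique solution of \eqref{cauchy} is given by
$\wh S=S\widetilde T$.
\medskip

Now introduce the Moyal product in the coordinates $y$,
$$
F\circ G=F\exp\bigg(-\frac{i\hb}2\,
\frac{\overleftarrow\pa}{\pa y^j}\,\Psi^{jk}(x)\,
\frac{\overrightarrow\pa}{\pa y^k}\bigg)G.
$$
It is associative, $d$ is a derivation of it, and $S$ is an automorphism.
Write
$$
\{F,G\}_\circ=\tfrac i\hb(F\circ G-G\circ F)=\{F,G\}+Q(F,G).
$$
The remainder $Q$ is $O(\hb^2)$ and differentiates each argument at least
three times.

We want a form $A=\gamma+r$, $r=O(\hb^2)$, satisfying the quantum version
of \eqref{clcurv}:
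\begin{equation}\label{curv}
dA+\tfrac12\{A,A\}_\circ=\omega^\hb,\qquad A\dg=0.
\end{equation}
Put $\Theta=dA+\frac12\{A,A\}_\circ-\omega^\hb$ and
$\cD=d+\{A,\cdot\,\}_\circ$. By \eqref{gamma} and \eqref{clcurv}, we have
$\Theta=\pa r+\Phi$ and $\cD=\pa+N$, where
$$
\Phi=\omega-\omega^\hb+\tfrac12\{r,r\}+\tfrac12Q(A,A),\qquad
N=\{r,\cdot\,\}+Q(A,\cdot\,).
$$
Since $Q$ kills quadratic forms, $\Phi$ and $N$ do not depend on the
frame.

Fix a real series $\mu=\hb^2\mu_1+\hb^4\mu_2+\dots$ of functions on $U$
with $S\mu=-\mu$ and $\mu=O(y^3)$. It is needed only for the
normalization \eqref{norm}; for everything else one may take $\mu=0$. The
equation
\begin{equation}\label{r}
r=\pa\mu-\kappa\Big(\omega-\omega^\hb+\tfrac12\{r,r\}
+\tfrac12Q(\gamma+r,\gamma+r)\Big)
\end{equation}
expresses each coefficient of $r$ through the preceding ones. Its
solution is real, is even in $\hb$, and vanishes on $\Delta$. For this
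solution $\Theta=\Phi-\pa\kappa\Phi$. Also $\cD\Theta=0$, by the Bianchi
identity and $d\omega^\hb=0$. So \eqref{van} proves \eqref{curv}.

The form $\omega^\hb$ is central, hence $\cD^2=0$. With $T$ as in
Lemma~\ref{transport}, define
\begin{equation}\label{star}
f*g\od(Tf\circ Tg)\dg.
\end{equation}
Since $\cD$ is a derivation of $\circ$, it kills $Tf\circ Tg$. Therefore
\begin{equation}\label{iso}
T(f*g)=Tf\circ Tg,
\end{equation}
and $*$ is associative. Both sides of \eqref{iso} differentiate only in
$z$, so the identity also holds for arguments depending on $x$.

We have $T1=1$, and $T$ is real and even in $\hb$. Thus the unit and
\eqref{sym} are inherited from the Moyal product. As $Tf-f$ is $O(\hb^2)$
and vanishes on $\Delta$, we get $f*g=(f\circ g)|_\Delta+O(\hb^3)$. By
\eqref{chart}, this is \eqref{exp}.

To bound the order of $c_k$, fix $x_0\in\cX$. Let $\fm^l$ consist of the
series $\sum\hb^aF_a$ in which the Taylor expansion of $F_a$ at
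$(x_0,x_0)$ begins in degree at least $l-a$. This is a two-sided ideal
for $\circ$. The coefficient of $\hb^{2a}$ in $N$ has order at most
$2a+1$, so $N$ lowers $l$ by at most one. The operator $\kappa$ raises
$l$ by one, since $dx_t/dt=O(|x-z|)$. Hence $f\in\fm^{k+1}$ implies
$Tf\in\fm^{k+1}$, and then $c_k(f,g)(x_0)=c_k(g,f)(x_0)=0$. We have
obtained the following.

\begin{lemma}\label{product}
For every $\mu$, formula \eqref{star} defines a $*$-product with
properties \eqref{exp} and \eqref{iso}.
\end{lemma}

For jets, the connection $\cD$ and the intertwiner $T$ are those of
\cite[Sections~5 and 7.3]{CFT2}. The free function $\mu$ corresponds to
Fedosov's normalizing section \cite{F2}, and $T$ to the quantum
exponential map of Xu \cite{X}.

\section{Quantum zero curvature equation}

Formula \eqref{clH} tells us what the quantum Hamiltonian should be:
\begin{equation}\label{H}
\cH^\hb\od T^{-1}B,\qquad B\od SA-A=\cH+Sr-r.
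\end{equation}
This is a real series $\cH+O(\hb^2)$ in $\hb^2$, defined on all of $U$.
We check the equations of Section~2 in turn.

{\it Zero curvature.} Applying $S$ to \eqref{curv}, we see that $SA=A+B$
also has curvature $\omega^\hb$. The difference of the two curvatures is
$$
\cD B+\tfrac12\{B,B\}_\circ=0.
$$
By $\cD T=T\pa$ and \eqref{iso}, the operator $T^{-1}$ turns this into
\eqref{zc}.

{\it Skew-symmetry.} The same two identities give
$$
\pa+\{\cH^\hb,\cdot\,\}_*=T^{-1}\big(\cD+\{B,\cdot\,\}_\circ\big)T
=T^{-1}S\cD ST.
$$
Hence $T^{-1}STf$ solves \eqref{cauchy}, that is, $\wh S=T^{-1}ST$. Now
\eqref{odd} is just $SB=-B$. Moreover, $\wh S$ is an automorphism of $*$
that preserves values at $z=x$. If $\cE$ solves the evolution equation
for $v$ with initial value $\cH^\hb_x$, then $-\wh S\cE$ solves the
equation for $-v$ with the same initial value. Evaluation at $z=x$ gives
\eqref{qexp}.

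{\it The differential of a function.} Exchanging the factors multiplies
the $k$th term of the Moyal product by $(-1)^k$. At $y=0$, applying $S$
to one factor has the same effect. Therefore
\begin{equation}\label{trace}
(F\circ G)\dg=(G\circ SF)\dg.
\end{equation}
Let $F=Tf$. Restrict the equation $\cD F=0$ to $\Delta$ and use
\eqref{trace}:
$$
i\hb\,df=(A\circ F-F\circ A)\dg=(F\circ B)\dg=-(B\circ F)\dg.
$$
By \eqref{star}, this is \eqref{germ}.

{\it The boundary value.} Freeze $x$ and put $f=(\cH^\hb_x)_j$ in the
$k$th component of \eqref{germ}. Averaging the two expressions, we obtain
$$
\pa\cH^\hb_j/\pa z^k\dg=\tfrac12\{\cH^\hb_k,\cH^\hb_j\}_*\dg
=\tfrac12\{B_k,B_j\}_\circ\dg.
$$
By \eqref{trace}, any bracket with an $S$-invariant function vanishes on
$\Delta$. Since $B+2A$ is $S$-invariant, the last expression equals
$2\{A_k,A_j\}_\circ|_\Delta$. This is $2\omega^\hb_{jk}$, by \eqref{curv}
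restricted to $\Delta$. All the equations are now verified.

\begin{lemma}\label{solution}
For every $\mu$, the pair \eqref{star}, \eqref{H} satisfies
\eqref{zc}--\eqref{odd} and \eqref{qexp}.
\end{lemma}

Restriction of $\cD F=0$ to $y=0$ is also the step by which Karabegov
\cite{Kb} computes the source and target mappings of Fedosov's product.
For the Moyal product in the fibers, his answer is a formal counterpart
of \eqref{clH}. He passes to classical symbols at that point, whereas
\eqref{trace} retains all orders in $\hb$.

\section{Normalization and uniqueness}

{\it Choice of $\mu$.} The function in \eqref{norm} can be written as
$\rho=\langle v,(\cH^\hb+S\cH^\hb)_x(\Exp_xv)\rangle$. Its second factor
is even in $v$ and vanishes at $v=0$. So $\rho$ is odd and is $O(v^3)$.
Also $\rho=O(\hb^2)$, since $S\cH=-\cH$.

Suppose that $\rho=\hb^m\rho_m+O(\hb^{m+2})$, and add $\hb^mu$ to $\mu$,
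where
\begin{equation}\label{u}
u(x,\Exp_xv)=\frac14\int_0^1\rho_m(x,tv)\,\frac{dt}t.
\end{equation}
This function is smooth on $U$, odd, and $O(y^3)$. We compute the effect
modulo $\hb^{m+2}$. By \eqref{r}, the form $r$ changes by $\hb^m\pa u$.
By Lemma~\ref{transport}(ii), $T^{-1}$ changes by $\hb^m\{u,\cdot\,\}$.
The change in $B$ is odd under $S$, and $\{u,\cH\}$ is even. Hence
$\cH^\hb+S\cH^\hb$ changes by $2\hb^m\{u,\cH\}$. By \eqref{euler}, $\rho$
changes by $-4\hb^mv^k\pa u/\pa v^k=-\hb^m\rho_m$.

Starting from $\mu=0$ and taking $m=2,4,\dots$, we obtain a series $\mu$
for which $\rho=0$. This proves existence in Theorem~\ref{main}(ii).
\medskip

{\it Uniqueness of the product.} Let $(*,H)$ and $(*',H')$ be two
solutions of \eqref{zc}--\eqref{odd} for the same Ether structure and the
same $\omega^\hb$. Take $U$ inside their common domain, and suppose that
$$
H'-H=\hb^mC+O(\hb^{m+2}),\qquad m\ge2\text{ even}.
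$$
We claim that the products agree modulo $\hb^{m+2}$.

By \eqref{germ} with $f=1$ and by \eqref{bd}, we have $C=O(y^2)$.
Therefore $(f*'(H'-H))|_\Delta=O(\hb^{m+2})$, and \eqref{germ} gives
$(f*'H-f*H)|_\Delta=O(\hb^{m+2})$. Assume that the products agree below
an order $k\le m+1$, and put $b=c'_k-c_k$. Then $b(f,\cH_j)|_\Delta=0$
for all $f$. Associativity of both products implies
$$
b(fg,\cH_j)+b(f,g)\cH_j=b(f,g\cH_j)+f\,b(g,\cH_j),
$$
so $b(f,g\cH_j)|_\Delta=0$ for all $f$ and $g$. For fixed $x$, the
functions $\cH_j$ are coordinates centered at $x$. Thus every function
near $x$ is a constant plus a sum $g^j\cH_j$. Since $b(f,1)=0$, we
conclude that $b=0$, and the claim follows by induction.

When $H'=H$, this argument uses only \eqref{germ} and applies to every
$k$. This proves Theorem~\ref{main}(iii).
\medskip

{\it Uniqueness of the Hamiltonian.} The brackets of the two products
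agree through order $\hb^m$. Subtracting the two equations \eqref{zc}, we
get $\pa C+\{\cH,C\}=0$. By \eqref{gen}, this means $\pa SC=0$, so that
$$
SC=\pa w,\qquad w=\kappa SC.
$$
Both $w$ and $\pa w$ vanish on $\Delta$, hence $w=O(y^2)$.

The connections $S(\pa+\{H',\cdot\,\}_{*'})S$ and
$S(\pa+\{H,\cdot\,\}_*)S$ differ by
$\hb^m\{\pa w,\cdot\,\}+O(\hb^{m+2})$. Lemma~\ref{transport}(ii) gives
$\wh S'=\wh S-\hb^mS\{w,\cdot\,\}+O(\hb^{m+2})$. Subtracting the two
equations \eqref{odd} and applying $S$, we find
$$
C+SC=\{w,\cH\}.
$$
If both solutions satisfy \eqref{norm}, then \eqref{euler} shows that
$w(x,\Exp_xv)$ is constant along rays. Hence $w=0$ and $C=0$. By
induction $H'=H$ on $U$, and then the products coincide. This completes
part (ii).
\medskip

For the canonical Ether structure we have used only the flows defining
$\exp$, $m_t$, and $\Exp$, composition and inversion of mappings,
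algebraic operations, differentiation, and integration along rays. These
steps are invariantly defined, and the auxiliary metric affects only the
size of $U$. In each step, a finite jet of the result at a point of the
diagonal is determined by a finite jet of the data there. This gives
part (iv), and {\it Theorem~{\rm\ref{main}} is proved}.
\medskip

Two examples show why uniqueness must be stated as it is. Take
$\cX=\bR^2$ with $z=(q,p)$, $\{p,q\}=1$, $\Gamma=0$, and
$\omega^\hb=\omega$, and write $z-x=(y_q,y_p)$.

First use the standard reflections. The choice $\mu=0$ gives the Moyal
product and $\cH^\hb=2y_p\,dx^q-2y_q\,dx^p$. The choice $\mu=\hb^2y_q^3$
gives $r=\pa\mu$ and $T=\exp(3\hb^2y_q^2\,\pa/\pa p)$, so that
$$
\cH^\hb=(2y_p-6\hb^2y_q^2)\,dx^q-2y_q\,dx^p,\qquad
p*p^2=p^3-\tfrac32\hb^4.
$$
By Lemmas~\ref{product} and~\ref{solution}, this second pair satisfies
every equation of Section~2 except \eqref{norm}. So without a
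normalization neither the Hamiltonian nor the product is unique.

Next, the mappings $(y_q,y_p)\mapsto(-y_q,-y_p+y_q^4)$ form another Ether
structure for the same $\omega$ and $\Gamma$. Its Hamiltonian is
$\cH=(2y_p-y_q^4)\,dx^q-2y_q\,dx^p$, which satisfies conditions (3.3) and
(3.6)--(3.8) of \cite{K1}. Thus the uniqueness asserted in
\cite[Theorem~3.2]{K1} must also be replaced by a canonical choice.
Lemma~\ref{charts} makes such a choice, and Theorem~\ref{main}(ii)
applies to all the others as well.

\end{document}
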